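\documentclass[11pt,a4paper]{article}
\usepackage{mathrsfs}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Nin}{N^{\rm in}}
\newcommand{\Nout}{N^{\rm out}}

\begin{document}
\noindent
{\Large \bf The Unavoidable Self-Distortion of Gravitational Waves}

\vskip 0.8cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract~} The waveform with which an isolated gravitational wave leaves spacetime is compared with the one with which it came in. For vacuum solutions that disperse and are Kerr near spatial infinity, an exact balance law is derived that relates the two waveforms to the square of the total mass. It holds at any amplitude. For weak waves it becomes a sum rule, which fixes one component of the cubic self-interaction whatever the profile of the wave. It follows that, for every localized profile and all small amplitudes, a wave of mass $M$ and duration $T$ departs from linear propagation by a relative amount of at least $GM/2c^3T$. No change of coordinates and no direction-dependent time delay can remove this distortion.

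%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

Gravitational waves are now observed directly~\cite{ligo}, and their propagation is very well described by a linear equation. They nevertheless carry energy, and energy gravitates. Relying on an analogy with Yang--Mills fields, Aldrovandi, Pereira and Vu~\cite{apv} argued that a wave that transports energy must be nonlinear, and proposed to identify the physical wave with the second-order perturbation. Their argument uses a pseudotensor in harmonic coordinates. It does not say whether the nonlinearity can be seen in the waveform, or how large it has to be.

The question is delicate. Plane waves in Kerr--Schild form solve the full and the linearized equations at the same time~\cite{xan}. A localized wave does generate a Coulomb field~\cite{bd}, but it might still emerge from its own field with its shape intact and only a time delay, as solitons do. Several nonlinear effects are of course known, among them memory~\cite{chr} and tails~\cite{tails}. The self-distortion of a wave has been estimated in simplified models~\cite{men,kl}, and its scattering has been studied numerically~\cite{fst} and in perturbation theory~\cite{car,kd}. To our knowledge, however, no earlier result excludes profiles for which these effects cancel, or bounds their size from below.

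We give such a bound here. Let $\Nout$ be the Bondi news of the outgoing wave, and let $\Nin$ be the outgoing news that linear theory predicts from the incoming wave. For a wave of mass $M$, small amplitude $\varepsilon$ and news $N=\partial_uC$, we prove the sum rule
\begin{equation}
\int du\oint d\Omega\;(\Nout-\Nin)_{AB}\left(uN^{AB}-\tfrac12C^{AB}\right)=32\pi M^2+O(\varepsilon^5).
\label{intro}
\end{equation}
The right-hand side is positive and of order $\varepsilon^4$. The weight on the left is orthogonal to every time delay. Hence the shape of the wave must change, and we show that the relative change is at least $M/2T$, with $T$ the duration of the wave. Equation (\ref{intro}) is obtained without solving the third-order field equation. It is the leading term of an identity that is exact in full general relativity.

The geometrical setting is that of Penrose's conformal infinity.\footnote{We set $G=c=1$ and use the signature $(-,+,+,+)$. Greek letters denote spacetime indices. Capital Latin letters denote indices on the unit sphere of directions $n$, whose metric is $q_{AB}$ and whose covariant derivative is $D_A$. We write $\oint$ for the integral over this sphere, $P\cdot P'=P_{AB}P'^{AB}$, $\langle P,P'\rangle=\int du\oint P\cdot P'$ and $\|P\|^2=\langle P,P\rangle$.} A wave enters through past null infinity $\scri^-$ and leaves through future null infinity $\scri^+$. We consider one-parameter families $g(\varepsilon)$ of exact solutions, and write $\delta=d/d\varepsilon$. Expansions in $\varepsilon$ are finite Taylor expansions, so no question of convergence arises.

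%%%%%%%%%%%%%%%%%%%%%%
\section{Isolated Gravitational Waves}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Regular Families}

A family $g(\varepsilon)$ of vacuum metrics on $\mathbb{R}^4$ will be called {\it regular} if it has the following two properties.
\begin{itemize}
\item[(i)] It has a smooth conformal completion $\hat g=\Omega^2g$, in which $\scri^\pm\simeq\mathbb{R}\times S^2$ is the light cone of a regular point $i^\pm$. At $i^\pm$, the function $\Omega$ vanishes and has a nondegenerate critical point.
\item[(ii)] Near spatial infinity, including the early part of $\scri^+$ and the late part of $\scri^-$, it is the Kerr metric with mass $M(\varepsilon)$ and rotation vector $\vec a(\varepsilon)$.
\end{itemize}
All these structures are required to depend smoothly on $\varepsilon$.\footnote{Only finitely many derivatives are used, so that ``smooth'' may be read as $C^k$ for a sufficiently large $k$. This is its meaning in section~\ref{exist}.} Property (i) says that the wave disperses, and (ii) that it is localized. No smallness is assumed. We show in section~\ref{exist} that every localized linear wave is tangent to a regular family.

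\subsection{Incoming and Outgoing Waveforms}

Near $\scri^+$ we use Bondi coordinates $(u,r,n)$. They are determined smoothly by the conformal completion and by the values of $u$ and $n$ on $\scri^+$~\cite{bondi,tw}. The metric is
\begin{equation}
g=-\frac Vr e^{2\beta}du^2-2e^{2\beta}du\,dr+r^2\gamma_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),
\end{equation}
with $\det\gamma=\det q$. Thus $\sqrt{-g}=r^2e^{2\beta}\sqrt q$, and the nonvanishing inverse components are
\begin{equation}
g^{ur}=-e^{-2\beta},\quad g^{rr}=\frac Vre^{-2\beta},\quad g^{rA}=-e^{-2\beta}U^A,\quad g^{AB}=r^{-2}\gamma^{AB}.
\end{equation}
The vacuum equations give the standard expansions (see, for example,~\cite{fn})
\begin{equation}
\begin{aligned}
\gamma_{AB}&=q_{AB}+\frac{C_{AB}}r+O(r^{-2}), &\qquad V&=r-2m+O(r^{-1}),\\
\beta&=-\frac{|C|^2}{32r^2}+O(r^{-3}), & U^A&=-\frac{D_BC^{AB}}{2r^2}+O(r^{-3}),
\end{aligned}
\label{exp}
\end{equation}
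which may be differentiated in all variables. The news $N=\partial_uC$ determines the mass loss,
\begin{equation}
\partial_um=-\tfrac18|N|^2+\tfrac14D_AD_BN^{AB}.
\label{loss}
\end{equation}
The time-reversed construction gives coordinates $(v,r,n)$ and a shear $C^-$ at $\scri^-$.

Both frames are fixed by the Kerr region. In its rest frame, and in coordinates $(t,\vec x)$ that are inertial when $M=0$,
\begin{equation}
g=g_{\rm Schw}(M)-\frac{4M}{|\vec x|^3}\,\vec a\cdot(\vec x\times d\vec x)\,dt+O(|\vec x|^{-3}).
\label{kerr}
\end{equation}
Choose a length $\ell$ independent of $\varepsilon$, and put
\begin{equation}
r_*(r)=r+2M\log\frac{r-2M}{\ell}.
\end{equation}
The functions $t\mp r_*(|\vec x|)$ solve the eikonal equation up to $O(|\vec x|^{-3})$. Along the corresponding rays, $\vec x/|\vec x|$ differs from its limit by a rigid rotation of order $|\vec x|^{-2}$, which preserves areas, and by terms $O(|\vec x|^{-3})$. The two Bondi systems can therefore be chosen so that
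\begin{equation}
u,v=t\mp r_*(|\vec x|)+O(|\vec x|^{-2}),\quad r=|\vec x|+O(|\vec x|^{-2}),\quad n=\frac{\vec x}{|\vec x|}+O(|\vec x|^{-2}),
\label{kerrbondi}
\end{equation}
with time-independent remainders that are smooth in $1/|\vec x|$. In the Kerr region the shears then vanish and $m=M$.

A free wave in Minkowski spacetime that comes in from the direction $-n$ at advanced time $v$ goes out in the direction $n$ at retarded time $u=v$, with its sign reversed. Regarding the shears as Cartesian tensors on the plane orthogonal to $n$, we accordingly define
\begin{equation}
\Nout(u,n)=\partial_uC(u,n),\qquad \Nin(u,n)=-\partial_uC^-(u,-n).
\end{equation}
Linear propagation is then the statement $\Nout=\Nin$.

\subsection{Behavior at Late Times}
\label{late}

The Weyl tensor of $\hat g$ vanishes on $\scri^+$, and hence at $i^+$. By a conformal rescaling we make the Ricci tensor vanish at $i^+$ too. In normal coordinates $y$ centered there, $\hat g=\eta+O(|y|^3)$. The vacuum equations imply~\cite{fri}
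\begin{equation}
\hat\nabla_\mu\hat\nabla_\nu\Omega=-\Omega\hat L_{\mu\nu}+\varsigma\,\hat g_{\mu\nu},\qquad
\hat\nabla_\mu\varsigma=-\hat L_{\mu\nu}\hat\nabla^\nu\Omega,
\end{equation}
where $\hat L=O(|y|)$ is the Schouten tensor and $\varsigma$ is a scalar. After a constant rescaling we have $\varsigma=-2+O(|y|^3)$, and so $\Omega=-y\cdot y+O(|y|^5)$.

The metric induced on the cone $\scri^+$ is conformal to $q$. After a Lorentz transformation of $y$, its generators are therefore $y=s(-1,n)$, $s>0$, and the induced metric is $s^2(1+O(s^3))q$. On $\scri^+$, the vector $\partial_u$ is the gradient of $1/r$ in the metric $g/r^2$. This gives
\[
\partial_u=s\,(1+O(s^3))\,\hat\nabla\Omega=-2s^2(1+O(s^3))\,\partial_s,
\]
so that
\begin{equation}
u=\frac1{2s}+\zeta(n,\varepsilon)+O(s^2)
\end{equation}
with a smooth function $\zeta$.

We compare $g$ with the flat metric $g_\flat=\eta/(y\cdot y)^2$, endowed with the Bondi time $1/2s+\zeta$. This is Minkowski spacetime in a supertranslated frame. It has $N=0$, $m=0$ and a time-independent shear $C_\infty$. Given a large time $u_1$, put $\mu=1/u_1$, dilate $y\to\mu y$, and multiply both physical metrics by $\mu^2$. The Bondi coordinates become $(\mu u,\mu r,n)$, and the cut $u=u_1$ moves to $s\approx1/2$. On compact sets away from the vertex, the two conformal metrics, conformal factors and Bondi times now differ by $O(\mu^3)$, together with their derivatives in $y$ and $\varepsilon$. The same is then true of the two Bondi coordinate systems near the cut, with $1/r$ as radial coordinate. Since the rescaled news, shear and mass aspect are $N$, $\mu C$ and $\mu m$, we obtain
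\begin{equation}
N=O(u^{-3}),\qquad C-C_\infty=O(u^{-2}),\qquad m=O(u^{-2}).
\label{decay}
\end{equation}
These estimates may be differentiated, and similar ones hold at $i^-$. In particular, by (\ref{loss}),
\begin{equation}
\|\Nout\|^2=\|\Nin\|^2=32\pi M.
\label{mass}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%
\section{An Exact Balance Law}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Conserved Current}

Let $k_{\mu\nu}=\delta g_{\mu\nu}$, and consider the symplectic potential current
\begin{equation}
\begin{aligned}
J^\mu&=\sqrt{-g}\,(\nabla_\nu k^{\mu\nu}-\nabla^\mu k^\nu{}_\nu)\\
&=-\sqrt{-g}\left(\delta(\Box_gx^\mu)+\Gamma^\mu_{\alpha\beta}\,\delta g^{\alpha\beta}+g^{\mu\alpha}\partial_\alpha\delta\log\sqrt{-g}\right).
\end{aligned}
\label{J}
\end{equation}
The second form follows from $J^\mu=\sqrt{-g}\,(g^{\alpha\beta}\delta\Gamma^\mu_{\alpha\beta}-g^{\mu\alpha}\delta\Gamma^\beta_{\beta\alpha})$. Since all members of the family are vacuum metrics,
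\begin{equation}
\partial_\mu J^\mu=\sqrt{-g}\,g^{\mu\nu}\delta R_{\mu\nu}=0.
\end{equation}

The derivative $\delta$ is taken at fixed coordinates, and so depends on a gauge. A change of gauge adds a Lie derivative $\Lie_Xg$ to $k$. It adds $\partial_\nu K^{\nu\mu}$ to $J^\mu$, where
\begin{equation}
K^{\nu\mu}=\sqrt{-g}\,(\nabla^\nu X^\mu-\nabla^\mu X^\nu).
\end{equation}
Consider a sphere $S$ and a gauge defined near it. Extend the gauge arbitrarily, and let $F(S)$ be the future-directed flux of $J$ through a ball bounded by $S$. This number depends neither on the ball nor on the extension. A change of gauge near $S$ adds to it the Komar integral of $X$, which on a Bondi sphere is
\begin{equation}
Q_S(X)=\int_SK^{ru}\,d^2x.
\label{komar}
\end{equation}
We shall follow $F$ along the whole boundary of spacetime.

\subsection{Null Infinity}

In the Bondi gauge, $\delta g^{uu}=\delta g^{uA}=0$ and $\gamma_{AB}\delta\gamma^{AB}=0$. Moreover,
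\[
\Box_gu=-\frac2re^{-2\beta},\qquad\Gamma^u_{r\alpha}=0,\qquad\Gamma^u_{AB}=\tfrac12e^{-2\beta}\partial_r(r^2\gamma_{AB}).
\]
Equation (\ref{J}) then gives
\begin{equation}
J^u/\sqrt q=-4r\,\delta\beta-\tfrac12r^2\,\partial_r\gamma_{AB}\,\delta\gamma^{AB}+2r^2\partial_r\delta\beta .
\end{equation}
By (\ref{exp}), the three terms contribute $\frac18$, $-\frac14$ and $\frac18$ times $\delta|C|^2/r$. Hence $r^2J^u$ is smooth up to $\scri^+$, and the flux $F$ for the sphere of given $(u,r)$ has a limit $F^+(u)$ as $r\to\infty$.

For the radial component we use
\[
\Box_gr=\frac{e^{-2\beta}}{r^2}\left[\partial_r(rV)-r^2D_AU^A\right],\qquad
\Gamma^r_{AB}=\tfrac12rN_{AB}-rg^{rr}\gamma_{AB}+O(1).
\]
The part of $\Gamma^r_{AB}$ proportional to $\gamma_{AB}$ drops out of (\ref{J}). The symbols $\Gamma^r_{ur}=O(r^{-2})$, $\Gamma^r_{rr}=O(r^{-3})$ and $\Gamma^r_{rA}=O(r^{-1})$ contribute only $O(1/r)$ to $J^r$. The three terms of (\ref{J}) thus give, in order,
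\begin{equation}
J^r/\sqrt q=\left(2\,\delta m-\tfrac12D_AD_B\delta C^{AB}\right)+\tfrac12N\cdot\delta C-\tfrac1{16}\partial_u\delta|C|^2+O(1/r).
\label{Jr}
\end{equation}

Take $u_0$ in the Kerr region. An integration by parts, using (\ref{loss}) and (\ref{decay}), shows that
\[
\int_{u_0}^\infty du\oint2m=-8\pi u_0M+\tfrac14\langle N,uN\rangle .
\]
Conservation of $J$ therefore yields
\begin{equation}
F^+(u_0)=F^+(\infty)-8\pi u_0\,\delta M+\tfrac14\delta\langle N,uN\rangle+\tfrac12\langle N,\delta C\rangle-\tfrac1{16}\,\delta\oint|C_\infty|^2 .
\label{Fplus0}
\end{equation}

\subsection{Timelike Infinity}

The flux $F$ is multiplied by $\mu^2$ when the metric is. The comparison of section~\ref{late} thus shows that $F^+(u_1)$ differs from its value for $g_\flat$ by $\mu^{-2}O(\mu^3)=O(1/u_1)$. It remains to compute that value.

In the coordinates $y$, the metric $g_\flat$ does not depend on $\varepsilon$. In the Bondi gauge we therefore have $\delta g_\flat=\Lie_Xg_\flat$ and $F(S)=Q_S(X)$, where $X$ reduces on $\scri^+$ to $f\partial_u$, with $f=-\delta\zeta$. The conditions $\delta g_{rr}=\delta g_{rA}=0$ give
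\[
X^u=f(n),\qquad X^A=-D^Af/r+O(r^{-2}).
\]
Since $m=0$ and $N=0$, we have $\Gamma^u_{uu}=O(r^{-3})$, while $\Gamma^u_{uA}=O(r^{-2})$ and $\Gamma^u_{AB}=rq_{AB}+O(1)$. Consequently
\[
\nabla_rX^u=0,\qquad\nabla_uX^u=O(r^{-3}),\qquad\nabla_AX^u=O(r^{-1}),
\]
and so $\nabla^rX^u=O(r^{-3})$. On the other hand, $\nabla^rX^u+\nabla^uX^r=-\delta g^{ur}=-2e^{-2\beta}\delta\beta$. It follows that $K^{ru}/\sqrt q=2r^2\delta\beta+O(1/r)$, that is,
\begin{equation}
F^+(\infty)=-\tfrac1{16}\,\delta\oint|C_\infty|^2 .
\label{Finf}
\end{equation}

The memory terms in (\ref{Fplus0}) and (\ref{Finf}) can be absorbed by using the symmetric primitive of the news. We define
\begin{equation}
\widehat N(u)=\frac12\left(\int_{-\infty}^u-\int_u^\infty\right)N\,du',\qquad
\Lambda(N)=\langle N,\delta\widehat N\rangle+\tfrac12\,\delta\langle N,uN\rangle .
\label{Lambda}
\end{equation}
On $\scri^+$ we have $\widehat N=C-\frac12C_\infty$, so that $\langle N,\delta\widehat N\rangle=\langle N,\delta C\rangle-\frac14\delta\oint|C_\infty|^2$. Equation (\ref{Fplus0}) becomes
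\begin{equation}
F^+(u_0)=-8\pi u_0\,\delta M+\tfrac12\Lambda(\Nout).
\label{Fplus}
\end{equation}
Time reversal changes the signs of $F$, of the time coordinate and of $\Lambda$. For $v_0$ in the Kerr region, the flux in the ingoing Bondi gauge is therefore
\begin{equation}
F^-(v_0)=-8\pi v_0\,\delta M+\tfrac12\Lambda(\Nin).
\label{Fminus}
\end{equation}

\subsection{Spatial Infinity}

Let $S_+$ and $S_-$ be the spheres $u=u_0$ and $v=v_0$ of a large Bondi radius $r$. We first use the outgoing gauge for both. In the Kerr region $J$ is stationary and bounded. Its flux per unit time through a sphere is then independent of the radius, and equals $8\pi\delta M$ by (\ref{Jr}). According to (\ref{kerrbondi}), $S_-$ lies within $O(r^{-2})$ of the outgoing Bondi sphere of radius $r$ at $u=v_0-2r_*$. Thus
\begin{equation}
F(S_+)-F(S_-)=-8\pi(u_0-v_0+2r_*)\,\delta M+o(1).
\label{tube}
\end{equation}

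We must now pass to the ingoing gauge on $S_-$. The vector field $X$ that does this is the $\varepsilon$-derivative of the outgoing coordinates at fixed ingoing coordinates. By (\ref{kerrbondi}) it is stationary, and equals $-2(\delta r_*)\partial_t$ up to terms whose components in polar coordinates are $O(r^{-2})$. These terms, and the corrections to the Schwarzschild metric in (\ref{kerr}), contribute $o(1)$ to (\ref{komar}). With $A=1-2M/r$, we obtain
\begin{equation}
Q_{S_-}(X)=-4\pi r^2\,\partial_rX_t+o(1)=-8\pi r^2\,\partial_r(A\,\delta r_*)+o(1).
\end{equation}
Since $\partial_rr_*=1/A$,
\[
r^2\partial_r(A\,\delta r_*)=2M\,\delta r_*+\frac{2r\,\delta M}A=2r_*\,\delta M+4M\,\delta M+O(1/r).
\]
When $Q_{S_-}(X)$ is added to $F(S_-)$ in (\ref{tube}), the divergent terms cancel and a finite term remains:
\begin{equation}
F^+(u_0)-F^-(v_0)=-8\pi(u_0-v_0)\,\delta M+32\pi M\,\delta M .
\end{equation}
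Comparing with (\ref{Fplus}) and (\ref{Fminus}), we have proved the following result.

\begin{theorem}
\label{thm1}
Along every regular family, of any amplitude,
\begin{equation}
\Lambda(\Nout)-\Lambda(\Nin)=32\pi\,\delta(M^2).
\label{law}
\end{equation}
\end{theorem}

The coefficients can be checked on the family $e^{2\varepsilon}g$, for which $\delta M=M$. As $\ell$ is not rescaled, $\delta\widehat N=\widehat N-(u\mp2M)N$, with the upper sign for the outgoing wave. Using $\langle N,\widehat N\rangle=0$ and (\ref{mass}), one finds $\Lambda=\pm M\|N\|^2=\pm32\pi M^2$. This agrees with (\ref{law}).

%%%%%%%%%%%%%%%%%%%%%%
\section{Weak Waves}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Linear Approximation}

Suppose from now on that $g(0)$ is the Minkowski metric. By (\ref{mass}), $M=\varepsilon^2M_{(2)}+O(\varepsilon^3)$. We extend the coordinates of (\ref{kerr}) to the interior in such a way that
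\begin{equation}
g=\eta+\varepsilon h_{(1)}+\varepsilon^2h_{(2)}+\dots .
\end{equation}
For some $R$, the field $h_{(1)}$ vanishes in the region $r>|t|+R$, and $h_{(2)}$ is there a linearized Kerr field. (In this section $r=|\vec x|$ and $n=\vec x/r$.) By solving a wave equation with zero Cauchy data for the gauge vector, we make $h_{(1)}$ harmonic without changing anything in that region. Then $\Box h_{(1)}=0$, where $\Box=-\partial_t^2+\nabla^2$. By Huygens' principle, $h_{(1)}$ is supported in $||t|-r|\le R$. For large $t$,
\begin{equation}
h_{(1)}=H(t-r,n)/r+O(r^{-2}),
\label{rad}
\end{equation}
with a smooth expansion in $1/r$, and similarly for large negative $t$. The amplitude $H$ has compact support and satisfies the harmonic condition
\begin{equation}
H_{\mu\nu}L^\nu=\tfrac12H^\nu{}_\nu\,L_\mu,\qquad L^\mu=(1,n).
\label{harm}
\end{equation}

The news can be read from the curvature. Fix orthogonal unit spatial vectors $\omega$ and $e$, and define
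\begin{equation}
E[h]=\partial_t^2h_{ee}+\partial_e^2h_{tt}-2\,\partial_t\partial_eh_{te},\qquad w_j=E[h_{(j)}].
\end{equation}
The operator $E$ is a multiple of a component of the linearized Riemann tensor, and annihilates every $\Lie_Y\eta$. Let $h^B_{(j)}$ be the perturbations in the Bondi gauge, written in the coordinates $(u+r,rn)$. For bounded $u$ they are $O(1/r)$, and in the direction $n=\omega$ we have $rE[h^B_{(j)}]\to\partial_u\Nout_{(j)}(e,e)$. The two gauges are related by~\cite{bruni}
\[
h_{(1)}=h^B_{(1)}+\Lie_X\eta,\qquad h_{(2)}=h^B_{(2)}+\Lie_Xh^B_{(1)}+\tfrac12\Lie_X^2\eta+\Lie_Y\eta .
\]
Here $X=0$ in the Kerr region, because $M=O(\varepsilon^2)$. The second derivatives of $X$ are combinations of first derivatives of $\Lie_X\eta=O(1/r)$. Integrating twice in $t$ over a bounded interval, we find that $X$ and its derivatives are $O(1/r)$ for bounded $u$. Hence $w_j=E[h^B_{(j)}]+O(r^{-2})$. The same argument applies at $\scri^-$. On the null line $(t,\vec x)=(u+s,s\omega)$ we thus have, for $j=1,2$,
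\begin{equation}
\Big[s\,w_j\Big]_{s=-\infty}^{s=+\infty}=\partial_u\big(\Nout_{(j)}-\Nin_{(j)}\big)(u,\omega)(e,e).
\label{jump}
\end{equation}

Let $w$ be a free wave whose Cauchy data $(\phi_0,\phi_1)$, and the gradient of $\phi_0$, are $O(r^{-3})$. As $s\to\pm\infty$, the spheres in Kirchhoff's formula tend to the plane $\omega\cdot\vec x=-u$, and in both limits
\begin{equation}
s\,w\to\frac1{4\pi}\int_{\omega\cdot\vec x=-u}(\phi_1-\omega\cdot\nabla\phi_0)\,d^2x .
\label{free}
\end{equation}
Such a wave does not contribute to (\ref{jump}). In particular, $\Nout_{(1)}=\Nin_{(1)}$. We denote this common value by $N_{(1)}=\partial_uC_{(1)}$. The shear $C_{(1)}$ has compact support. Indeed, $C_{(1)}(e,e)$ and $H(e,e)$ have the same second derivative in $u$ and both vanish at early times, so that they coincide.

\subsection{The Second Order}
\label{second}

Three null momenta can add up to zero only if they are collinear, and so no scattering is expected at second order (compare~\cite{car,kd}). We need this for exact solutions with memory and a Coulomb field, and we give a proof.

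Let $R_{(2)}$ be the quadratic part of the Ricci tensor, evaluated on $h_{(1)}$. The linear part of the Ricci tensor is $-\frac12\Box h$ plus a Lie derivative of $\eta$. The second-order field equation therefore implies
\begin{equation}
\Box w_2=Z,\qquad Z=2E[R_{(2)}].
\end{equation}
The source $Z$ is a quadratic expression in $h_{(1)}$ with four derivatives. We need only one of its properties: {\it it vanishes on harmonic plane waves that travel in the direction $\omega$}. For such waves $\partial_e=0$, and only $R_{(2)ee}$ matters. This is a sum of complete contractions of two amplitudes with $L,L,e,e$, where $L=(1,\omega)$. By (\ref{harm}), an amplitude contracted with $L$ returns a multiple of $L$. Every term thus contains a factor $L\cdot L$ or $L\cdot e$, and vanishes. Inserting (\ref{rad}), we conclude that
\begin{equation}
|Z|\le{\rm const}\left(\frac{|n\mp\omega|}{r^2}+\frac1{r^3}\right)\qquad\mbox{for }\pm t>0 .
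\label{Zbound}
\end{equation}

By (\ref{free}), the Cauchy data of $w_2$ at $t=0$ do not contribute to (\ref{jump}). Consider then the retarded integral of $Z$ from $t=0$, at the point $(u+s,s\omega)$. Let $(t',r'n')$ be the source point, $u'=t'-r'$, and $d=|s\omega-r'n'|=s-r'+u-u'$. If $\varphi$ is the azimuth about $\omega$, the volume element is $(r'd/s)\,dr'du'd\varphi$. Hence $s$ times the retarded integral equals
\[
-\frac1{4\pi}\int Z\,r'\,dr'\,du'\,d\varphi,\qquad|u'|\le R .
\]
From $sr'|n'-\omega|^2=d^2-(s-r')^2\le2s(u-u')$ and (\ref{Zbound}), the integrand is $O((1+r')^{-3/2})$, uniformly in $s$. By dominated convergence, the integral tends to the integral of $Z\,d^3x$ over the half $t>0$ of the null plane $t-\omega\cdot\vec x=u$. The limit $s\to-\infty$ supplies the other half. Therefore
\begin{equation}
\Big[s\,w_2\Big]_{-\infty}^{+\infty}=-\frac{I(u)}{4\pi},\qquad I(u)=\int_{t-\omega\cdot\vec x=u}Z\,d^3x ,
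\label{I}
\end{equation}
where the integral converges absolutely, locally uniformly in $u$.

We now show that $I$ is constant. Take $\psi,\chi\in C_c^\infty(\mathbb{R})$ with $\chi(0)=1$. Then
\begin{equation}
\int\psi'I\,du=\lim_{\lambda\to\infty}\int\psi'(t-\omega\cdot\vec x)\,\chi(t/\lambda)\,Z\,d^4x .
\label{test}
\end{equation}
Decompose the linear wave into harmonic plane waves,
\[
h_{(1)}=\int_{\mathbb{R}}\sigma^2d\sigma\oint d\nu\;\alpha(\sigma,\nu)\,e^{i\sigma(t-\nu\cdot\vec x)},
\]
where $\sigma\alpha$ is bounded and rapidly decreasing. Decompose also $\psi'$ into modes $e^{-i\kappa u}$; their amplitude is $\kappa$ times a rapidly decreasing function. The spatial integral in (\ref{test}) imposes $\sigma\nu+\sigma'\nu'=\kappa\omega$ on the two plane waves that enter $Z$. The time integral gives $\lambda\tilde\chi(\lambda\Phi)$, where $\tilde\chi$ is the Fourier transform and $\Phi=\sigma+\sigma'-\kappa$. This factor is bounded by ${\rm const}/|\Phi|$ and tends to zero almost everywhere. It thus suffices to prove integrability with the weight $1/|\Phi|$.

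Put $\Sigma=|\sigma|+|\sigma'|+|\kappa|$. Squaring $\sigma'\nu'=\kappa\omega-\sigma\nu$ gives $\kappa\sigma|\nu-\omega|^2=\Phi\,(\sigma'+\kappa-\sigma)$. Hence
\[
\frac1{|\Phi|}\le\frac\Sigma{|\kappa\sigma|\,|\nu-\omega|^2},
\]
and the same holds with primed variables. Since the symbol of $Z$ vanishes for $\nu=\nu'=\omega$, it is bounded by
\[
{\rm const}\;\Sigma^4\,|\alpha|\,|\alpha'|\,\big(|\nu-\omega|+|\nu'-\omega|\big).
\]
The two terms are exchanged by symmetry. In the first, the powers of $\sigma$ and $\kappa$ cancel, those of $\Sigma$ are absorbed by the rapid decrease, and we are left with
\[
\int\frac{d\kappa\,d\sigma\,d\nu}{(1+|\kappa|+|\sigma|)^3\;|\nu-\omega|\;|\kappa\omega-\sigma\nu|}.
\]
This is finite, because $|\kappa\omega-\sigma\nu|^2\ge\big||\kappa|-|\sigma|\big|\,|\kappa|\,|\nu\times\omega|$. The limit (\ref{test}) is therefore zero, and $I$ is constant.

By (\ref{jump}) and (\ref{I}), $\Nout_{(2)}-\Nin_{(2)}$ is an affine function of $u$. It decays by (\ref{decay}), and so it vanishes. We have shown that
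\begin{equation}
\Delta\equiv\Nout-\Nin=\varepsilon^3\Delta_{(3)}+O\big(\varepsilon^4(1+|u|)^{-3}\big),
\label{cubic}
\end{equation}
an expansion that may be differentiated in $\varepsilon$.

\subsection{Existence of Weak Waves}
\label{exist}

We now check that the profile $h_{(1)}$ is arbitrary. The construction is that of Corvino, Schoen, Chru\'sciel and Delay~\cite{cs,cd}, in the form given in~\cite{mot,nutzi}. We only need to keep track of the dependence on $\varepsilon$.

Write the constraints as $P\xi=\mathcal{N}(\xi)$. Here $\xi\in H^p\times H^{p-1}$, with $p$ large, is the deviation of the data from the flat ones, $P$ is linear, and $\mathcal{N}$ is smooth and at least quadratic. On data supported in a ball, $P$ maps onto those sources in $H^{p-2}$ that are supported in the ball and whose ten Poincar\'e moments vanish~\cite[section 2.2]{mot}.

Let $\xi_1$ be smooth, compactly supported data for a linear wave with $N_{(1)}\ne0$. The moments of the quadratic term $\mathcal{N}_{(2)}(\xi_1)$ are the usual second-order charges of the wave. Its energy-momentum is $(32\pi)^{-1}\int du\oint|N_{(1)}|^2(1,n)$, which is future timelike. Now let $M\xi_K(M,z)$ be the Kerr data, where $z$ stands for the velocity, the center and $\vec a$. The map from $(M,z)$, $M>0$, to the charges is a diffeomorphism onto the set of charges with future timelike momentum. We choose $(M_0,z_0)$ to match the charges of the wave. We then choose a large ball, and a cutoff $\vartheta$ that vanishes on its inner half and equals one near its boundary and outside it. Put
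\[
\xi=\varepsilon\xi_1+\varepsilon^2\left[\vartheta M'\xi_K(\varepsilon^2M',z)+\xi'\right],
\]
with $\xi'$ supported in the ball. The expression $\varepsilon^{-2}(P\xi-\mathcal{N}(\xi))$ is supported in the ball and is smooth in $(\varepsilon,M',z,\xi')$. At $\varepsilon=0$ it equals
\[
P\xi'+P\big(\vartheta M'\xi_K(0,z)\big)-\mathcal{N}_{(2)}(\xi_1).
\]
The moments of the middle term are the Kerr charges. The expression therefore has a zero with $(M',z)=(M_0,z_0)$, and its derivative in $(M',z,\xi')$ is onto. The implicit function theorem gives exact data that depend smoothly on $\varepsilon$.

For small $\varepsilon$, Cauchy stability provides future and past hyperboloidal slices that end in the Kerr region, and whose conformal data are close to the Minkowskian ones. By Friedrich's theorem~\cite{fri}, such data develop into a spacetime with smooth null infinity and a regular point $i^\pm$. The solution is obtained from a symmetric hyperbolic system on a compact domain, and so depends smoothly on $\varepsilon$. Passing to the Kerr rest frame, we obtain a regular family whose first order is the given linear wave, seen from its center of mass.

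%%%%%%%%%%%%%%%%%%%%%%
\section{Effects on the Waveform}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Sum Rule}

We now combine the balance law with (\ref{cubic}). From the definition (\ref{Lambda}),
\[
\Lambda(\Nout)-\Lambda(\Nin)=\langle\Delta,\delta\widehat{\Nin}\rangle+\langle\Nin,\delta\widehat\Delta\rangle+\delta\langle u\Nin,\Delta\rangle+\Lambda(\Delta).
\]
The last term is $O(\varepsilon^5)$. The map $N\mapsto\widehat N$ is antisymmetric, and $\widehat N_{(1)}=C_{(1)}$ because $C_{(1)}$ has compact support. The coefficient of $\varepsilon^3$ is therefore
\[
\langle\Delta_{(3)},C_{(1)}\rangle-3\langle\Delta_{(3)},C_{(1)}\rangle+4\langle\Delta_{(3)},uN_{(1)}\rangle .
\]
On the right-hand side of (\ref{law}), that coefficient is $128\pi M_{(2)}^2$. This proves the sum rule announced in the Introduction.

\begin{theorem}
\label{thm2}
For every regular family through Minkowski spacetime, $\Nout$ and $\Nin$ agree through second order, and their third-order difference satisfies
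\begin{equation}
\langle\Delta_{(3)},W\rangle=32\pi M_{(2)}^2,\qquad W=uN_{(1)}-\tfrac12C_{(1)} .
\label{sum}
\end{equation}
In particular, $\Delta_{(3)}\ne0$ whenever $N_{(1)}\ne0$.
\end{theorem}

\subsection{A Lower Bound on the Distortion}

A difference between $\Nout$ and $\Nin$ need not be a change of shape. A change of $\ell$ shifts the relative origin of $u$ and $v$, and a supertranslation shifts it by an arbitrary function of the direction. We therefore allow the best time delay in each direction, and define the {\it distortion} $\mathcal{D}$ by
\begin{equation}
\mathcal{D}^2=\frac{\oint d(n)^2}{\|\Nin\|^2},\qquad
d(n)^2=\inf_{\tau\in\mathbb{R}}\int\left|\Nout(u,n)-\Nin(u-\tau,n)\right|^2du .
\end{equation}
This number depends only on the spacetime geometry. We also define the root-mean-square duration of the incoming wave in the Kerr frame,
\begin{equation}
T=\min_{u_c\in\mathbb{R}}\frac{\|(u-u_c)\Nin\|}{\|\Nin\|}.
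\end{equation}

Assume that $N_{(1)}\ne0$. A delay cannot account for (\ref{sum}), because in every direction
\begin{equation}
\int\partial_uN_{(1)}\cdot W\,du=-\tfrac12\int|N_{(1)}|^2du+\tfrac12\int|N_{(1)}|^2du=0 .
\label{orth}
\end{equation}
To use this, fix a direction $n$ in which $N_{(1)}$ does not vanish identically, and work in $L^2(du)$. By (\ref{cubic}), $d(n)=O(\varepsilon^3)$. Choose a delay $\tau_\varepsilon$ that realizes $d(n)$ to within $\varepsilon^4$. The functions $f_\varepsilon=\Nin/\varepsilon$ tend to $N_{(1)}$ in $H^1(du)$, and
\[
f_\varepsilon-f_\varepsilon(\cdot-\tau_\varepsilon)=O(\varepsilon^2).
\]
A nonzero square-integrable function is close to a translate of itself only if the translation is small, and so $\tau_\varepsilon\to0$. The left-hand side is then $\tau_\varepsilon(\partial_uN_{(1)}+o(1))$, which forces $\tau_\varepsilon=O(\varepsilon^2)$. Consequently
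\[
\varepsilon^{-3}\left[\Nout-\Nin(\cdot-\tau_\varepsilon)\right]=\Delta_{(3)}+\frac{\tau_\varepsilon}{\varepsilon^2}\,\partial_uN_{(1)}+o(1).
\]
Pairing with $W$ and using (\ref{orth}), we get
\[
\int\Delta_{(3)}\cdot W\,du\le\left(\int|W|^2du\right)^{1/2}\liminf_{\varepsilon\to0}\frac{d(n)}{|\varepsilon|^3}.
\]
In the remaining directions $W=0$, and the inequality is trivial. We integrate over the sphere, and apply the Cauchy--Schwarz inequality and Fatou's lemma. Using (\ref{sum}) and $\|N_{(1)}\|^2=32\pi M_{(2)}$, we find
\begin{equation}
\liminf_{\varepsilon\to0}\frac{\mathcal{D}}M\ge\frac{\|N_{(1)}\|}{\|W\|}.
\label{liminf}
\end{equation}

It remains to estimate $W$. The origin of $t$ is arbitrary, and we choose it so that $T\to\|uN_{(1)}\|/\|N_{(1)}\|$ as $\varepsilon\to0$. An integration by parts gives $\|C_{(1)}\|^2=-2\langle uN_{(1)},C_{(1)}\rangle$, and hence Hardy's inequality $\|C_{(1)}\|<2\|uN_{(1)}\|$. It is strict because equality would require $C_{(1)}\propto|u|^{-1/2}$. Thus
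\begin{equation}
\|W\|^2=\|uN_{(1)}\|^2+\tfrac34\|C_{(1)}\|^2<4\,\|uN_{(1)}\|^2 .
\end{equation}
The right-hand side of (\ref{liminf}) is therefore strictly larger than the limit of $1/2T$. Restoring the units, we arrive at the main result.

\begin{theorem}
\label{thm3}
Let $g(\varepsilon)$ be a regular family through Minkowski spacetime with $N_{(1)}\ne0$. There is an $\varepsilon_0>0$ such that, for $0<|\varepsilon|<\varepsilon_0$,
\begin{equation}
\mathcal{D}\ge\frac{GM}{2c^3T}.
\label{bound}
\end{equation}
\end{theorem}

The power of $M$ cannot be improved, since (\ref{cubic}) gives $\mathcal{D}=O(\varepsilon^2)=O(M/T)$ along each family.

\subsection{Some Comments on Earlier Approaches}

The closest physical precedent is the work of Kocsis and Loeb~\cite{kl}, who pointed out that an outgoing burst is distorted by its own gravity, and estimated the effect for black hole mergers. Theorem~\ref{thm3} concerns the complete passage from $\scri^-$ to $\scri^+$. It includes every nonlinear term of the Einstein equation, assumes no symmetry, and shows that no choice of profile makes these terms cancel.

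The closest precedent for the method is the observation by Fabbrichesi, Pettorino, Veneziano and Vilkovisky~\cite{fpvv} that the action of a vacuum solution reduces to time integrals of the Bondi masses. These integrals correspond to the second term of $\Lambda$. The flux (\ref{Jr}) is also well known from the study of the radiative phase space~\cite{as,wz,cfr}. In~\cite{fpvv}, spatial and timelike infinity are left out of the boundary. Here they give the mass term in (\ref{law}) and the memory term (\ref{Finf}), both of the same order as the effect we are computing.

The mass term comes from the logarithm in $r_*$, which is also responsible for the gravitational Coulomb phase~\cite{wein} and for tails~\cite{tails}. This offers a second check, which is not part of the proof. A long test wave of energy $\mathcal{E}$ that crosses the field of a mass $M$ acquires, apart from a delay, the phase $4M\sigma\log|\sigma|$ in its mode $e^{-i\sigma u}$. By Plancherel's formula, the resulting value of $\langle\Delta,uN-\frac12C\rangle$ is $2M\|N\|^2=64\pi M\mathcal{E}$. This is the cross term in $32\pi(M+\mathcal{E})^2$.

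%%%%%%%%%%%%%%%%%%%%%%
\section{Final Remarks}
%%%%%%%%%%%%%%%%%%%%%%

The analogy with Yang--Mills fields proposed in~\cite{apv} helps to interpret the balance law. A Yang--Mills field has the conserved dilatation current $T^{\mu\nu}x_\nu$. Its Coulomb field sends a flux of this current through the cylinder of radius $r$ and height $2r$, and this flux is independent of $r$ and quadratic in the charge. The right-hand side of (\ref{law}) is a flux of the same kind, with the mass in the role of the charge.

Our results support the thesis of~\cite{apv} that energy transport entails nonlinearity, but they differ from that work on two points. The first-order wave is observable, since its tidal field is $-\partial_uN_{(1)}/2r$. The second order, although it contains the Coulomb field and the memory, leaves the relation between the incoming and outgoing news linear. The energy of the wave first shows in its propagation at third order.

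Some questions remain open. The threshold $\varepsilon_0$ in Theorem~\ref{thm3} depends on the family, and we do not claim that the constant $1/2$ is optimal. Although (\ref{law}) holds for strong waves, it does not by itself exclude an exceptional strong wave that emerges undistorted. Nor have we treated waves that form black holes, or data that only approach the Kerr metric at infinity.

In conclusion, the incoming and outgoing waveforms of an isolated gravitational wave are tied to its mass by the exact law (\ref{law}). For weak waves of any localized profile, this law forces a change of shape of relative size at least $GM/2c^3T$.

\end{document}
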